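\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\BHom}{\mathbf{Hom}}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P^1}

\begin{document}

\title[The tame inverse Galois problem]{The tame inverse Galois problem for infinitesimal group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

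\begin{abstract}
For an infinitesimal group scheme $G$ over an algebraically closed field of characteristic $p>0$, we prove that two properties are equivalent:
\begin{itemize}
\item $G$ is the group of a Nori-reduced tamely ramified torsor over the projective line, and
\item $G$ has no quotient isomorphic to $\alpha_p$.
\end{itemize}
Such a group then occurs over every curve, with inertia prescribed at any finite set of points. If it has height one, every sufficiently large finite set (of even cardinality if $p=2$) occurs as the branch locus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tame covers with prescribed group}

Let $k$ be an algebraically closed field of characteristic $p>0$. A finite group is the Galois group of a connected tame cover of $\PP_k$ exactly when it has no quotient $\mathbb Z/p$. The covers come from patching: a group generated by $n$ elements of order prime to $p$ is realized with $2n$ general branch points, arranged in pairs. This construction is due to D.~Harbater \cite{Har}, and F.~Pop \cite{Pop} developed it into his half Riemann existence theorem.

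\subsection{Tamely ramified torsors}

Following M.~Nori \cite{Nori}, one can replace finite groups by finite group schemes, and connected covers by Nori-reduced torsors. I.~Biswas and N.~Borne \cite{BB} studied tame ramification in this setting. They proved that a torsor under some abelian group scheme, with given ramification indices, exists if and only if there are enough essentially finite parabolic bundles with abelian monodromy. E.~Ahlqvist \cite{Ahl} allowed more general ramification data. S.~Mehidi \cite{Meh} removed the commutativity assumption by working with Kummer log flat torsors, or equivalently with torsors on stacks of roots.

These criteria translate one existence problem into another, and they do not say which group schemes occur. That question was taken up by S.~Otabe, who studied linearly reductive group schemes \cite{OtaT} and proposed a purely inseparable Abhyankar conjecture \cite{OtaA}. In \cite{OtaE} he solved the inverse Galois problem for \emph{solvable} infinitesimal group schemes over stacks of roots on an \emph{affine} curve, so that one point may be wildly ramified. Simple Lie algebras in characteristic $p>5$ were treated in \cite{OTZ}, again over affine curves, by means of their classification.

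\subsection{Main results}

We solve the problem for all infinitesimal group schemes over the projective line, with no wild point. The answer, Theorem \ref{thm:main}, is the classical one with $\alpha_p$ in place of $\mathbb Z/p$. The same answer holds over every ordinary curve. There is no restriction on $p$ or on the height, and no classification is used.

The proof has a geometric and a group-theoretic part. The first is Theorem \ref{thm:half}, which extends the half Riemann existence theorem to arbitrary finite group schemes. The usual patching argument needs the pieces to split on their overlaps, whereas a non-trivial infinitesimal torsor is not split by any separable field extension. We therefore put a torsor on a comb of rational curves, and show by a dimension count that it deforms with the comb, even though its obstruction space need not vanish. Counts of this kind go back to S.~Mori (see \cite[I.2, II.1]{Kol}). For linearly reductive groups, torsors on degenerating stacky curves were studied in \cite{AOV2}. The second part is Proposition \ref{prop:gen}: an infinitesimal group scheme with no quotient $\alpha_p$ is generated by its diagonalizable subgroups.

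In height one, that is, for restricted Lie algebras, a different argument shows that the position of the branch points plays no role (Theorem \ref{thm:position}). For instance, if $p$ is odd, then \emph{any} set of $pn+2$ points of $\PP$ is a branch locus for \emph{every} non-trivial group of height one generated by $n$ copies of $\mu_p$. This holds even over $\overline{\mathbb F}_p$. For constant groups, patching only provides an open set of configurations, which depends on the group.

\subsection{Notations and conventions}

The field $k$ is as above. Group schemes, their subgroups and their homomorphisms are defined over $k$. The letter $X$ denotes a smooth projective connected curve of genus $g$. We write $a(X)$ for the dimension of the kernel of Frobenius on $\h^1(X,\OO_X)$, so that $X$ is ordinary when $a(X)=0$.

We use freely the equivalence between group schemes of height at most one and restricted Lie algebras \cite[II, \S7]{DG}. An element $t$ of such an algebra is \emph{toral} if $t^{[p]}=t$. Toral elements of $\Lie G$ correspond to homomorphisms $\mu_p\to G$.

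We also use the following standard fact (see \cite[\S6.2]{FG} or \cite[I.2]{Kol}). Let $A\to A'$ be a local homomorphism of complete noetherian local $k$-algebras with residue field $k$. Suppose that its relative tangent space has dimension $h^0$, and that lifting along small extensions has functorial obstructions in a vector space of dimension $h^1$. Then
\begin{equation}\label{eq:pres}
A'\simeq A[[u_1,\dots,u_{h^0}]]/(f_1,\dots,f_{h^1}).
\end{equation}

\section{Torsors with prescribed group}

\subsection{Tamely ramified torsors}

Let $D\subset X$ be a finite set and $\mathbf r=(r_x)_{x\in D}$ a family of positive integers. Let $\X=\sqrt[\mathbf r]{D/X}$ be the stack of roots. Near $x\in D$, it is the quotient by $\mu_{r_x}$ of the Kummer cover $w^{r_x}=z$, where $z$ is a local parameter. It is a tame stack, so direct image along $\X\to X$ is exact on quasi-coherent sheaves. In families, this direct image preserves flatness and commutes with base change \cite[\S3]{AOV1}.

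Let $G$ be a finite group scheme and $Y\to\X$ a $G$-torsor. Its restriction to the residual gerbe $\B\mu_{r_x}$ at $x$ is given by a homomorphism $\mu_{r_x}\to G$, unique up to conjugation by $G(k)$. We call it the \emph{inertia} at $x$.

\begin{definition}\label{def:tame}
A \emph{tamely ramified $G$-torsor} over $X$ is a $G$-torsor $Y$ on some $\sqrt[\mathbf r]{D/X}$ whose inertia homomorphisms are injective. Its \emph{branch locus} is the set of points with $r_x>1$. It is \emph{Nori-reduced} if $\h^0(Y,\OO_Y)=k$. We say that $G$ \emph{occurs over $X$} if there is a Nori-reduced tamely ramified $G$-torsor over $X$.
\end{definition}

\begin{remark}
Injectivity of inertia means that $Y$ is a scheme, and $Y$ is then finite and flat over $X$. For abelian $G$ one recovers the torsors of \cite{BB}, by Proposition 3.5 there. For general $G$ one recovers the Kummer log flat torsors, by \cite[Theorem 1.4]{Meh}. We do not ask that $Y$ be locally induced from a Kummer cover.
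\end{remark}

\subsection{Parabolic bundles}

A representation $V$ of $G$ defines an essentially finite vector bundle $V_Y$ on $\X$. By \cite{Bor}, this is the same as an essentially finite parabolic bundle on $(X,D)$. Its weights at $x$ record the characters of $\mu_{r_x}$ in $V$. For the regular representation we have
\begin{equation}\label{eq:reg}
\h^0(Y,\OO_Y)=\h^0(\X,k[G]_Y).
\end{equation}
By the Tannakian description of Nori's fundamental group scheme of $\X$ \cite[\S7]{BV}, the right-hand side is the space of invariants of that group in $k[G]$. Thus $Y$ is Nori-reduced exactly when the fundamental group scheme surjects onto $G$. In that case $V_Y$ has monodromy group $G$ for every faithful $V$.

\subsection{Criterion of existence}

\begin{theorem}\label{thm:main}
For an infinitesimal group scheme $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has no quotient isomorphic to $\alpha_p$.
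\item $G$ occurs over $\PP$.
\item $G$ occurs over some ordinary curve.
\item For every curve $X$, all distinct points $x_1,\dots,x_s\in X$ and all monomorphisms $c_j:\mu_{r_j}\to G$, there is a Nori-reduced tamely ramified $G$-torsor over $X$ with inertia $c_j$ at $x_j$, possibly with further branch points.
\end{enumerate}
If they hold, every sufficiently large finite subset of $\PP$ contains the branch locus of a Nori-reduced tamely ramified $G$-torsor.
\end{theorem}

The proof is in Section \ref{sec:proof}. In terms of parabolic bundles, we obtain the following.

\begin{corollary}
An infinitesimal subgroup $G\subset\GL(V)$ is the monodromy group of an essentially finite parabolic bundle on $\PP$ if and only if it has no quotient $\alpha_p$. In that case such bundles exist on every curve, and their weights at finitely many given points can be those of any given subgroups $\mu_{r_j}\subset G$.
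\end{corollary}

The geometric input, proved in Section \ref{sec:comb}, does not require $G$ to be connected.

\begin{theorem}\label{thm:half}
Let $G$ be a finite group scheme generated by the images of monomorphisms $c_i:\mu_{r_i}\to G$, for $1\leq i\leq n$. There is an open set $\Omega\subset\mathbb A^{2n}$, consisting of tuples $(x_1,\dots,x_n,y_1,\dots,y_n)$ of distinct points, with the following properties.
\begin{enumerate}
\item Every tuple $(x_1,\dots,x_n)$ of distinct points of $\mathbb A^1$ extends to a point of $\Omega$.
\item For every point of $\Omega(k)$ there is a Nori-reduced tamely ramified $G$-torsor over $\PP$ with index $r_i$ at $x_i$ and at $y_i$, with no other branch point, and with inertia $c_i$ at $x_i$.
\end{enumerate}
\end{theorem}

In height one the whole branch locus can be prescribed. This is proved in Section \ref{sec:position}.

\begin{theorem}\label{thm:position}
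Let $G$ be a group scheme of height one, generated by $n\geq1$ subgroups isomorphic to $\mu_p$. Let $D\subset X$ be any finite set with
\[
|D|\geq (2g+1)\,p\,n\,\bigl(1+a(X)\dim\Lie G\bigr)+2,
\]
and assume that $|D|$ is even if $p=2$. Then $D$ is the branch locus of a Nori-reduced tamely ramified $G$-torsor over $X$.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item Theorems \ref{thm:main} and \ref{thm:half} show that every simple finite group scheme other than $\mathbb Z/p$ and $\alpha_p$ occurs over $\PP$. By Proposition \ref{prop:gen}, Theorem \ref{thm:position} applies to every non-abelian simple restricted Lie algebra, in every characteristic.
\item For ordinary $X$, the bound in Theorem \ref{thm:position} depends on $G$ only through $n$. Linear growth in $n$ is unavoidable, as $\mu_p^n$ needs $n+1$ branch points on $\PP$. The parity condition is needed for $G=\mu_2$.
\item Appendix \ref{app:examples} shows that generation cannot be weakened to normal generation in Theorem \ref{thm:half}, and that Theorem \ref{thm:position} has no analogue for constant groups.
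\item We do not determine which groups with a quotient $\alpha_p$ occur over a non-ordinary curve. Nor do we settle the questions of \cite{OtaA,OtaE}, which allow wild ramification but ask for a number of branch points depending only on the curve and the characters of $G$.
\end{enumerate}
\end{remark}

\section{Smoothing a torsor on a comb}\label{sec:comb}

In this section $G$ and the $c_i$ are as in Theorem \ref{thm:half}.

\subsection{A family of stacks of roots}

Let $S\subset\mathbb A^{2n}$ be the open set of points $(x,y)$ for which the sets $\{x_i,y_i\}$ are pairwise disjoint. We allow $x_i=y_i$. Let $z$ be the coordinate on $\PP$, and let $C$ be the blow-up of $\PP\times S$ along the disjoint smooth subvarieties $\{z=x_i=y_i\}$. Then $C\to S$ is a flat projective family of nodal curves.

Put $v_i=(z-x_i)/(y_i-x_i)$. The strict transforms of $z=x_i$ and $z=y_i$ are the sections $v_i=0$ and $v_i=1$. These $2n$ sections are disjoint and lie in the smooth locus of $C\to S$. Let $\X\to C$ be the stack of roots of order $r_i$ along the $i$-th pair. It is proper and flat over $S$. Let $\mathcal D_i\simeq S\times\B\mu_{r_i}$ be the tautological divisor above $v_i=0$, and put $\mathcal D=\sum_i\mathcal D_i$.

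Fix a point $s_0=(x,x)\in S(k)$. A subscript $0$ will indicate the fibre at $s_0$. The stack $\X_0$ is a comb. Its handle is $\PP$, and its $i$-th tooth is $[\PP/\mu_{r_i}]$, with coordinate $w$ satisfying $w^{r_i}=v_i/(v_i-1)$. The tooth meets $\mathcal D_i$ at $w=0$, and is attached to the handle at the image of $w=1$.

Take the trivial $G$-torsor on the handle, and the torsor $\PP\times^{\mu_{r_i}}G$ defined by $c_i$ on the $i$-th tooth. The point $w=1$ trivializes the latter at the node. Gluing gives a $G$-torsor $Y_0$ on $\X_0$.

\begin{lemma}\label{lem:coh}
For every representation $V$ of $G$,
\[
\h^0(\X_0,V_{Y_0})=V^G,\qquad \chi\bigl(\X_0,V_{Y_0}(-\mathcal D)\bigr)=(1-n)\dim V .
\]
\end{lemma}

\begin{proof}
The space of sections is $V$ on the handle and $V^{\mu_{r_i}}$ on the $i$-th tooth. Hence $\h^0=\bigcap_iV^{\mu_{r_i}}$. This equals $V^G$, because the stabilizer of a vector is a subgroup scheme and the $c_i$ generate $G$.

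The cohomology of $V_{Y_0}(-\mathcal D)$ on the $i$-th tooth is $(\h^*(\PP,\OO(-1))\otimes V)^{\mu_{r_i}}=0$. The handle contributes $\dim V$ to the Euler characteristic, and each node contributes $-\dim V$.
\end{proof}

\subsection{Torsors with fixed inertia}

For an affine group scheme $H$ of finite type containing $G$, let $\mathcal M_H\to S$ be the stack of $H$-torsors on $\X$ endowed, on each $\mathcal D_i$, with an isomorphism to the torsor defined by $c_i$. In other words,
\[
\mathcal M_H=\BHom_S(\X,\B H)\times_{\BHom_S(\mathcal D,\B H)}S .
\]
As $\X$ and $\mathcal D$ are proper and flat over $S$, and $\B H$ has affine diagonal, these stacks are algebraic, quasi-separated and locally of finite type \cite[Theorem 1.2]{HR}. The torsor $Y_0$ defines a point of $\mathcal M_G$ above $s_0$.

\begin{lemma}\label{lem:finite}
The stack $\mathcal M_{G,0}$ has finitely many isomorphism classes of $k$-points.
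\end{lemma}

\begin{proof}
Every torsor on $\PP$ under a finite group scheme is trivial \cite{Nori}. This applies to the handle, and to the cover $\PP$ of each tooth. A torsor on $[\PP/\mu_{r_i}]$ is therefore given by a cocycle $\mu_{r_i}\times\PP\to G$. Since $G$ is affine, the cocycle factors through $\mu_{r_i}$. So the torsor is pulled back from $\B\mu_{r_i}$, and is determined by its restriction to $\mathcal D_i$. What remains to be chosen are the gluings at the nodes and the isomorphisms on the $\mathcal D_i$. Each of these has at most $|G(k)|$ possibilities.
\end{proof}

\begin{proposition}\label{prop:flat}
The morphism $\mathcal M_G\to S$ is flat in a neighbourhood of $Y_0$.
\end{proposition}

\begin{proof}
Choose an embedding $G\subset H=\GL_d$. The quotient $H/G$ is a smooth affine variety of dimension $d^2$. Let $W$ be its tangent space at the base point. Then $W$ and $\mathfrak h=\Lie H$ are representations of $G$ of the same dimension. By Lemma \ref{lem:coh}, the bundles $W_{Y_0}(-\mathcal D)$ and $\mathfrak h_{Y_0}(-\mathcal D)$ have the same Euler characteristic, say $\kappa$.

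The stack $\mathcal M_H$ classifies vector bundles $\mathcal E$ with a fixed identification along $\mathcal D$. Their infinitesimal automorphisms, deformations and obstructions lie in $\h^0$, $\h^1$ and $\h^2$ of $\mathcal End(\mathcal E)(-\mathcal D)$. The last group vanishes, because the fibres of $\X\to S$ are tame of dimension one. Thus $\mathcal M_H\to S$ is smooth, of relative dimension $-\kappa$ at the image of $Y_0$.

Choose a scheme $N$ and a smooth morphism $N\to\mathcal M_H$, of relative dimension $e$, with a point $b\in N(k)$ above the image of $Y_0$. Then $N\to S$ is smooth of relative dimension $e-\kappa$ at $b$. Put $M=\mathcal M_G\times_{\mathcal M_H}N$, and let $m\in M(k)$ be the point given by $Y_0$ and $b$.

The algebraic space $M$ classifies sections, with prescribed restriction to $\mathcal D$, of the bundle with fibre $H/G$ associated with the universal $H$-torsor on $\X_N$. This bundle is smooth over $\X_N$. Its relative tangent bundle, pulled back by the section $m$, is $W_{Y_0}$. Along a small extension with kernel $I$, a section therefore lifts locally, with the prescribed restriction to $\mathcal D$. The local lifts form a torsor under $W_{Y_0}(-\mathcal D)\otimes I$. By \eqref{eq:pres},
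\[
\widehat\OO_{M,m}\simeq\widehat\OO_{N,b}[[u_1,\dots,u_{h^0}]]/(f_1,\dots,f_{h^1}),
\]
where $h^j=\dim\h^j(\X_0,W_{Y_0}(-\mathcal D))$, so that $h^0-h^1=\kappa$.

The ring $\widehat\OO_{N_0,b}[[u_1,\dots,u_{h^0}]]$ is regular of dimension $e-\kappa+h^0=e+h^1$. On the other hand, $M_0\to\mathcal M_{G,0}$ is smooth of relative dimension $e$. Lemma \ref{lem:finite} then gives $\dim M_0\leq e$. Hence $f_1,\dots,f_{h^1}$ is a regular sequence in that ring. By the local criterion of flatness, $M\to S$ is flat at $m$. Flatness is an open condition and can be tested on a smooth cover, so the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

By Proposition \ref{prop:flat}, there are a scheme $M'$, flat and of finite type over $S$, and a morphism $M'\to\mathcal M_G$ sending some $k$-point $m'$ to $Y_0$. By Lemma \ref{lem:coh}, the bundle associated with $k[G]$ has a one-dimensional space of sections at $m'$. Apply semicontinuity to its direct image on $C\times_SM'$. After shrinking $M'$ around $m'$, the same is true at every point.

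We may also assume that $M'$ is connected. In a faithful representation of $G$, the multiplicities of the characters of $\mu_{r_i}$ along the section $v_i=1$ are then constant on $M'$. At $m'$ the inertia along this section is $c_i^{-1}$. It is therefore injective at every point of $M'$.

In view of \eqref{eq:reg}, each $k$-point of $M'$ at which $x_i\neq y_i$ for all $i$ gives a torsor as in (2). The image of $M'$ in $S$ is an open neighbourhood of $(x,x)$. Let $\Omega$ be the union of these neighbourhoods over all $x$, with the hyperplanes $x_i=y_i$ removed. A neighbourhood of $(x,x)$ meets $\{x\}\times\mathbb A^n$ in a dense open set, which gives (1). \qed

\section{Torsors with prescribed branch locus}\label{sec:position}

In this section $G$ has height one and $\g=\Lie G$. We construct an abelian torsor with the required branch locus, and then deform it without moving the branch points.

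\subsection{From connections to torsors}

A \emph{chart} of $(X,D)$ is an affine open set $U$, containing at most one point of $D$, together with an \'etale function $z:U\to\mathbb A^1$ whose zero locus is $U\cap D$. The charts cover $X$. The vector field $\delta=z\,\partial/\partial z$ satisfies $\delta^p=\delta$.

Let $\omega\in\g\otimes\h^0(X,\Omega_X^1(D))$. In a chart, write $\omega=A\,dz/z$, and consider the element $\Theta=\delta+A$ of the restricted Lie algebra $k\delta\ltimes(\g\otimes\OO(U))$. We call $\omega$ \emph{dormant} if $\Theta^{[p]}=\Theta$ in every chart. This says that $d+\omega$ has zero $p$-curvature. For $x\in U\cap D$, the map given by $\delta\mapsto0$ and $A\mapsto A(x)$ is a homomorphism of restricted Lie algebras. So the residues of a dormant form are toral.

The same definitions make sense with coefficients in any $k$-algebra. Dormant forms thus make up a closed subscheme $Z$ of the affine space $\g\otimes\h^0(X,\Omega^1_X(D))$.

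\begin{lemma}\label{lem:cartier}
Let $\omega$ be dormant. Assume that its residues at the points of $D$ are non-zero and generate $\g$ as a restricted Lie algebra. Then there is a Nori-reduced tamely ramified $G$-torsor over the Frobenius twist $X^{(p)}$ with branch locus $D^{(p)}$.
\end{lemma}

\begin{proof}
We use logarithmic Cartier descent (see for instance \cite{Wak}), in the following form. Let $\X$ be the stack of $p$-th roots of $X^{(p)}$ along $D^{(p)}$. The relative Frobenius morphism lifts to $\varphi:X\to\X$. In a chart, $U\to U^{(p)}$ is the Kummer cover obtained by adjoining $z$. So $\X$ is locally $[U/\mu_p]$, for the action with infinitesimal generator $\delta$. An equivariant structure on a vector bundle over $U$ is a lift of $\delta$ to an operator $\Theta$ satisfying the Leibniz rule and $\Theta^p=\Theta$. The resulting local connections glue, since away from $D$ they are the canonical connection on a Frobenius pull-back. Hence $\varphi^*$ is an exact tensor equivalence from $\Vect\X$ to the category of logarithmic connections with zero $p$-curvature.

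The assignment $V\mapsto(V\otimes\OO_X,d+\omega)$ therefore defines an exact tensor functor $\Rep_kG\to\Vect\X$, that is, a $G$-torsor $Y$ on $\X$. Its inertia at a point of $D^{(p)}$ is given by the corresponding residue, so it is injective. A section of $V_Y$ is a horizontal section of $V\otimes\OO_X$. Such a section is a vector of $V$ killed by $\omega$, hence by all the residues, hence by $\g$. Thus $\h^0(\X,V_Y)=V^G$, and \eqref{eq:reg} shows that $Y$ is Nori-reduced.
\end{proof}

\subsection{An abelian connection}

From now on, assume the hypotheses of Theorem \ref{thm:position}. Let $t_1,\dots,t_n$ be non-zero toral elements generating $\g$. By Lemma \ref{lem:toral}, the scheme $\mathcal T$ of toral elements of $\g$ is smooth, and $0$ is an isolated point of it. Let $\mathcal T_i$ be the component containing $t_i$. Put
\[
\nu=1+a(X)\dim\g,\qquad m=n\nu,\qquad P=(\mathcal T_1\times\dots\times\mathcal T_n)^\nu\subset\mathcal T^m .
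\]
The tuples in $\mathcal T_1\times\dots\times\mathcal T_n$ that do not generate $\g$ form a proper closed subset. Hence the non-generating tuples have codimension at least $\nu$ in the irreducible variety $P$.

By Lemma \ref{lem:commute}, there is a point $(s_1,\dots,s_m)\in P$ whose entries commute. Let $\Lambda\neq0$ be their span over $\mathbb F_p$. All its elements are toral. We attach a non-zero element $\lambda_x\in\Lambda$ to each $x\in D$, as follows.
\begin{itemize}
\item Choose $m$ points $x_1,\dots,x_m$, and put $\lambda_{x_i}=s_i$.
\item For each $i$ and each $j\in\mathbb F_p^\times$, choose $2g+1$ further points, and give them the value $js_i$.
\item Choose the remaining values so that $\sum_{x\in D}\lambda_x=0$.
\end{itemize}
The first two steps use at most $(2g+1)pm$ points, so at least two remain. If $p$ is odd, every element of $\Lambda$ is a sum of any prescribed number $l\geq2$ of non-zero elements. If $p=2$, the first two steps use an even number of points and their values add up to zero, so we may give all remaining points the value $s_1$. Thus the last step is always possible.

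Write $\lambda_x=\sum_l\lambda_{x,l}e_l$ in a basis $(e_l)$ of $\Lambda$. The group $\operatorname{Pic}^0(X)(k)$ is $p$-divisible, so there are rational functions $f_l$ with $\operatorname{div}f_l\equiv\sum_x\lambda_{x,l}\,x\pmod p$. Put
\[
\omega_0=\sum_le_l\otimes df_l/f_l .
\]
Its residue at $x$ is $\lambda_x$. In a faithful representation of $G$, the $e_l$ are simultaneously diagonalizable with eigenvalues in $\mathbb F_p$. There $d+\omega_0$ is a direct sum of connections of the form $d+df/f$. Hence $\omega_0$ is dormant.

\subsection{Its deformations}

Let $\rho:Z\to\mathcal T^m$ be the morphism taking residues at $x_1,\dots,x_m$. Consider the connection $\nabla=d+\ad\omega_0$ on $\g\otimes\OO_X$. Let $\mathcal K\subset\g\otimes\Omega^1_X(D)$ be the Zariski sheaf of $k$-vector spaces whose sections lie locally in the image of $\nabla$ and have zero residue at each $x_i$.

\begin{lemma}\label{lem:defo}
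The relative tangent space of $\rho$ at $\omega_0$ is $\h^0(X,\mathcal K)$, and $\h^1(X,\mathcal K)$ is an obstruction space for $\rho$ at $\omega_0$.
\end{lemma}

\begin{proof}
Let $R\to R/I$ be a small extension of local artinian $k$-algebras. Let $\omega\in Z(R/I)$ be a deformation of $\omega_0$, and let $A_i\in\mathcal T(R)$ lift its residue at $x_i$.

In a chart, lift the operator attached to $\omega$ to an operator $\Theta$ over $R$, with residue $A_i$ if the chart contains $x_i$. The element $\psi=\Theta^{[p]}-\Theta$ lies in $\g\otimes\OO(U)\otimes I$. It commutes with $\Theta$ and satisfies $\psi^{[p]}=0$. Therefore
\[
(\Theta+\psi)^{[p]}=\Theta^{[p]}=\Theta+\psi .
\]
The residue of $\Theta+\psi$ at $x_i$ is $A_i^{[p]}=A_i$. So dormant lifts with the prescribed residues exist locally.

Now let $\Theta$ be such a lift, let $\Theta_0$ be its reduction over $k$, and let $b\in\g\otimes\OO(U)\otimes I$. Jacobson's formula gives $(\Theta+b)^{[p]}=\Theta+(\ad\Theta_0)^{p-1}b$. Since $(\ad\Theta_0)^p=\ad\Theta_0$, the operator $(\ad\Theta_0)^{p-1}$ is a projector onto the image of $\ad\Theta_0$. Thus $\Theta+b$ is dormant exactly when $b\,dz/z$ lies in the image of $\nabla$. It follows that the local lifts form a torsor under $\mathcal K\otimes I$, which proves both assertions.
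\end{proof}

\begin{lemma}\label{lem:vanish}
We have $\dim\h^1(X,\mathcal K)\leq a(X)\dim\g$.
\end{lemma}

\begin{proof}
Decompose $\g=\bigoplus_\chi\g_\chi$ under the adjoint action of $\Lambda$, where $\chi$ runs through the linear forms $\Lambda\to\mathbb F_p$. On $\g_\chi\otimes\OO_X$ the connection $\nabla$ is $\nabla_\chi=d+df_\chi/f_\chi$, for a rational function $f_\chi$ whose order at each $x\in D$ is congruent to $\chi(\lambda_x)$. The residue of $\nabla_\chi u$ at $x_i$ is $\chi(s_i)u(x_i)$. Let $D_\chi$ be the sum of the points $x_i$ with $\chi(s_i)\neq0$. Then
\[
\mathcal K=\bigoplus_\chi\g_\chi\otimes\mathcal K_\chi,\qquad \mathcal K_\chi=\nabla_\chi\bigl(\OO_X(-D_\chi)\bigr).
\]

For $\chi=0$ we get $\mathcal K_0=d\OO_X\simeq\OO_X/\OO_X^p$. Its $\h^1$ is the cokernel of Frobenius on $\h^1(X,\OO_X)$, which has dimension $a(X)$.

Suppose $\chi\neq0$, so that $D_\chi\neq0$. Let $E_\chi$ be the sum of the points $y\in D\smallsetminus\{x_1,\dots,x_m\}$ with $\chi(\lambda_y)=1$. By the second step of our construction, $\deg E_\chi\geq(2g+1)\deg D_\chi$. At such a point $y$, the product of $f_\chi^{-1}$ with a suitable $p$-th power is a horizontal function with a simple pole. Consequently the stalks of $\OO_X(y)$ and $\OO_X$ at $y$ have the same image under $\nabla_\chi$. We obtain a surjection of sheaves
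\[
\nabla_\chi:\OO_X(E_\chi-D_\chi)\longrightarrow\mathcal K_\chi .
\]
The line bundle on the left has degree at least $2g$, so its $\h^1$ vanishes. As $\h^1$ is right exact on a curve, $\h^1(X,\mathcal K_\chi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:position}}

Put $h^j=\dim\h^j(X,\mathcal K)$, and let $Z'$ be an irreducible component of $Z$ through $\omega_0$. By Lemma \ref{lem:defo} and \eqref{eq:pres}, we have $\dim Z'\geq\dim P+h^0-h^1$, and the fibre of $\rho$ has dimension at most $h^0$ at $\omega_0$. So $\rho(Z')$ has codimension at most $h^1$ in $P$. By Lemma \ref{lem:vanish}, $h^1<\nu$. Hence some $\omega\in Z'(k)$ has residues generating $\g$.

All residues of $\omega$ at points of $D$ are non-zero, because $Z'$ is connected and $0$ is isolated in $\mathcal T$. Lemma \ref{lem:cartier} now gives the required torsor for $(X^{(p)},D^{(p)})$. Since $k$ is perfect, every pair $(X,D)$ is the Frobenius twist of a pair with the same $g$, $a(X)$ and $|D|$. This proves the theorem. \qed

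\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The implications (4)$\Rightarrow$(2)$\Rightarrow$(3) are clear.

Assume (3), and let $Y\to\X$ be a Nori-reduced $G$-torsor, where $\X$ is a stack of roots over an ordinary curve $X$. Frobenius is bijective on $\h^j(\X,\OO_\X)=\h^j(X,\OO_X)$ for $j=0,1$. Hence $\h^1(\X,\alpha_p)=0$. If $\alpha_p$ were a quotient of $G$, the induced $\alpha_p$-torsor would be trivial. Then $k[\alpha_p]$ would embed in $\h^0(Y,\OO_Y)=k$, which is absurd. So (1) holds.

Assume (1), and let $X$, $x_j$ and $c_j$ be as in (4). By Proposition \ref{prop:gen}, we can extend $c_1,\dots,c_s$ to a generating family $c_1,\dots,c_n$ of monomorphisms $\mu_{r_i}\to G$.

Choose a finite separable morphism $f:X\to\PP$ such that the $f(x_j)$ are distinct points of $\mathbb A^1$ above which $f$ is \'etale. A general pencil in a complete linear system of large degree has this property. Indeed, by Bertini's theorem, a general member through $x_j$ is reduced and avoids the other given points. Extend $f(x_1),\dots,f(x_s)$ to $n$ distinct points of $\mathbb A^1$ outside the branch locus of $f$. Apply Theorem \ref{thm:half} to these points. The tuple $(y_i)$ can be chosen in a dense open set, so we may assume that it also avoids the branch locus of $f$. Let $Y$ be the resulting torsor.

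Since $f$ is \'etale above the branch points of $Y$, the scheme $Y'=X\times_{\PP}Y$ is a tamely ramified $G$-torsor over $X$ with inertia $c_j$ at $x_j$. It remains to see that it is Nori-reduced. As $\h^0(X,\OO_X)=k$, we have $f_*\OO_X\simeq\OO\oplus\bigoplus_l\OO(-b_l)$ with all $b_l>0$. Therefore
\[
\h^0(Y',\OO_{Y'})=\h^0(Y,\OO_Y)\oplus\bigoplus_l\h^0\bigl(Y,\OO_Y(-b_l)\bigr).
\]
Because $Y$ is flat over $\PP$, the sheaf $\OO_Y(-b_l)$ is the ideal of a non-empty closed subscheme of $Y$. It has no non-zero section, since $\h^0(Y,\OO_Y)=k$. This proves (4).

For the last assertion, take a non-zero polynomial $q$ vanishing on $\mathbb A^{2n}\smallsetminus\Omega$. If $\Sigma\subset\mathbb A^1(k)$ has more than $\deg q$ elements, then $q$ does not vanish identically on $\Sigma^{2n}$. So $\Sigma^{2n}$ meets $\Omega$. \qed

\appendix

\section{Diagonalizable subgroups of infinitesimal groups}

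\subsection{Toral elements}

Let $\g$ be a finite-dimensional restricted Lie algebra. Let $\mathcal T(\g)\subset\g$ be the closed subscheme defined by $t^{[p]}=t$. Recall that if $\g$ has no non-zero toral element, then all its elements are $p$-nilpotent, the Lie algebra $\g$ is nilpotent, and the corresponding group is unipotent \cite[IV, \S3]{DG}. The next two lemmas belong to the theory of schemes of tori of R.~Farnsteiner and D.~Voigt (see \cite{Far}). We give direct proofs.

\begin{lemma}\label{lem:toral}
The scheme $\mathcal T(\g)$ is smooth, with tangent space $[t,\g]$ at $t$.
\end{lemma}

\begin{proof}
Let $I$ be an ideal of square zero in a $k$-algebra $R$, and let $x\in\g\otimes R$ be toral modulo $I$. Then $v=x^{[p]}-x$ commutes with $x$, and $v^{[p]}=0$. So $x+v$ is toral, which proves smoothness. Over the dual numbers, $(t+\epsilon v)^{[p]}=t+\epsilon(\ad t)^{p-1}v$. Finally, $(\ad t)^{p-1}$ is a projector onto $[t,\g]$.
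\end{proof}

\begin{lemma}\label{lem:commute}
One can choose a point in each component of $\mathcal T(\g)$ in such a way that the chosen points commute.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a component. The pairs $(t,y)\in\mathcal C\times\g$ with $[t,y]=0$ form a vector bundle over $\mathcal C$, namely the kernel of the projector $(\ad t)^{p-1}$. By Lemma \ref{lem:toral}, its total space has dimension $\dim\g$. At a point $(t,t)$, the differential of the projection to $\g$ has kernel $[t,\g]\cap\ker(\ad t)=0$. So the projection is dominant.

A general $y\in\g$ therefore commutes with some element $t_{\mathcal C}$ of every component $\mathcal C$. The generalized kernel of $\ad y$, for general $y$, is a nilpotent subalgebra \cite[III.1, Theorem 1]{Jac}, and it contains all the $t_{\mathcal C}$. On this subalgebra each $\ad t_{\mathcal C}$ is both semisimple and nilpotent, hence zero.
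\end{proof}

\subsection{Lifting diagonalizable quotients}

Let $E$ be an infinitesimal group scheme with Lie algebra $\mathfrak e$. Let $F:E\to E^{(p)}$ be its Frobenius morphism, with kernel $E_1$. Then $E$ acts through $F$ on $\mathfrak e^{(p)}=\Lie E^{(p)}$. The following lemma replaces the Frattini argument of finite group theory.

\begin{lemma}\label{lem:frattini}
Let $t\in\mathfrak e$ be toral, with stabilizer $E_t\subset E$. If $E$ fixes $t^{(p)}\in\mathfrak e^{(p)}$, then $E=E_1E_t$.
\end{lemma}

\begin{proof}
The orbit map identifies $E/E_t$ with a closed subscheme of $\mathcal T(\mathfrak e)$ supported at $t$. By Lemma \ref{lem:toral}, its embedding dimension is at most $d=\dim[t,\mathfrak e]$. The hypothesis says that $(\ell-\ell(t))^p$ vanishes on it, for every linear form $\ell$ on $\mathfrak e$. So its length is at most $p^d$. The closed subscheme $E_1/(E_1\cap E_t)$ already has length $p^d$, since $\Lie E_t=\ker(\ad t)$. Hence the two schemes are equal.
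\end{proof}

\begin{lemma}\label{lem:lift}
If $\phi:E\to T$ is a surjection onto a diagonalizable group, then some diagonalizable subgroup of $E$ surjects onto $T$.
\end{lemma}

\begin{proof}
We use induction on the order of $E$. We may assume that no proper subgroup of $E$ surjects onto $T$, and that $T$ and $\ker\phi$ are non-trivial. We show that $E$ is diagonalizable.

The normal subgroup $K=E_1\cap\ker\phi$ is non-trivial. By induction, a diagonalizable subgroup of $E/K$ surjects onto $T$. Its inverse image in $E$ must be $E$. Thus $E/K$ is diagonalizable, and so is its quotient $E/E_1\simeq F(E)$.

There is a non-zero toral $t\in\mathfrak e$ such that $E$ fixes $t^{(p)}$. Indeed, if $F(E)\neq1$, take $t^{(p)}$ in the Lie algebra of the diagonalizable group $F(E)$. If $F(E)=1$, any non-zero toral element will do, and one exists because $E$ is not unipotent.

By Lemma \ref{lem:frattini}, the homomorphism $E_1\to T/\phi(E_t)$ is surjective. Its differential vanishes on $\ker(\ad t)$. It also vanishes on $[t,\mathfrak e]$, as the target is commutative. These two spaces span $\mathfrak e$, so the homomorphism is trivial. Hence $\phi(E_t)=T$, and $E_t=E$. In other words, the subgroup $\mu\simeq\mu_p$ defined by $t$ is central.

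Applying induction to $E/\mu\to T/\phi(\mu)$, we see as before that $E/\mu$ is diagonalizable. The commutator defines a homomorphism from the connected group $E/\mu$ to the \'etale group $\BHom(E/\mu,\mu)$. It is trivial, so $E$ is commutative. The Cartier dual of $E$ is an extension of \'etale groups, so $E$ is diagonalizable.
\end{proof}

\subsection{Generation}

\begin{proposition}\label{prop:gen}
An infinitesimal group scheme $G$ with no quotient $\alpha_p$ is generated by finitely many subgroups of the form $\mu_{p^j}$.
\end{proposition}

\begin{proof}
Let $H\subset G$ be generated by all such subgroups. Finitely many suffice, as $G$ is finite. Every diagonalizable subgroup of $G$ lies in $H$. We prove $H=G$ by induction on the order of $G$.

Suppose $G\neq1$, and let $N$ be a minimal non-trivial normal subgroup, with Lie algebra $\mathfrak n$. Its Frobenius kernel is normal in $G$, so $N$ has height one. By minimality, the only $G$-stable restricted subalgebras of $\mathfrak n$ are $0$ and $\mathfrak n$. By induction, $G/N$ is generated by diagonalizable subgroups. Lemma \ref{lem:lift}, applied to their inverse images, gives $G=HN$.

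Suppose first that $\mathfrak n$ contains a non-zero toral element. Let $\mathfrak s\subset\mathfrak n$ be the span of the toral elements. The scheme $\mathcal T(\mathfrak n)$ is $G$-stable. It is reduced by Lemma \ref{lem:toral}, so it is contained in $\mathfrak s$ as a subscheme. Hence $\mathfrak s$ is $G$-stable, and in particular it is a Lie subalgebra. As it is spanned by toral elements, Jacobson's formula shows that it is restricted. Thus $\mathfrak s=\mathfrak n$. It follows that $N\subset H$, and $H=G$.

Suppose now that $\mathfrak n$ has no non-zero toral element. Its centre is then a non-zero $G$-stable restricted subalgebra, so $\mathfrak n$ is abelian. The $p$-th power map is a $G$-equivariant linear map $\mathfrak n^{(p)}\to\mathfrak n$. Its image is a proper restricted subalgebra, hence zero. So $N$ is the Frobenius kernel of the vector group $\mathfrak n$, and $G$ acts on it linearly.

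Assume that $H\neq G$. The subgroup $H\cap N$ is normalized by $H$ and by $N$, so it is trivial, and $G=N\rtimes H$. The action of $H$ on $\mathfrak n$ is non-trivial, for otherwise $N$, and hence $\alpha_p$, would be a quotient of $G$. So some subgroup $\mu\simeq\mu_{p^j}$ of $H$ has an eigenvector $v\in\mathfrak n$ with non-trivial character $\chi$. Replacing $\mu$ by a subgroup, we may assume that $\chi$ has order $p$. Then $(\chi-1)^p=0$, and
\[
\mu\longrightarrow N\rtimes H,\qquad \zeta\longmapsto\bigl((\chi(\zeta)-1)v,\ \zeta\bigr)
\]
is a monomorphism of group schemes. Its image is not contained in $H$, which contradicts the definition of $H$.
\end{proof}

\section{Two counter-examples}\label{app:examples}

Let $p$ be odd, and let $G=A\rtimes\mathbb Z/2$, where $A$ is $\alpha_p$ or $\mathbb Z/p$, and $\mathbb Z/2$ acts by inversion. Let $Y$ be a Nori-reduced tamely ramified $G$-torsor over $\PP$ with branch locus $D$. Every subgroup $\mu_r\subset G$ injects into $\mathbb Z/2$. So $Y/A$ is the smooth double cover $C_D$ of $\PP$ branched along $D$, and $Y\to C_D$ is a non-trivial $A$-torsor.

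\subsection{Normal generation does not suffice}

Take $A=\alpha_p$. Then $G$ is normally generated by $\mathbb Z/2\simeq\mu_2$, but the existence of $Y$ forces $C_D$ to be non-ordinary. The general hyperelliptic curve is ordinary \cite{GP}. Hence $G$ does not occur with general branch points, however many are allowed.

\subsection{For constant groups the position matters}

Take $A=\mathbb Z/p$. Then $G$ is generated by two copies of $\mu_2$, but the existence of $Y$ forces $C_D$ to have positive $p$-rank. For $D=\PP(\mathbb F_q)$, with $q$ a power of $p$, the curve $C_D$ is $y^2=z^q-z$. It has $p$-rank zero by the Deuring--Shafarevich formula. So there are arbitrarily large sets of even cardinality that are not branch loci for $G$.

\begin{thebibliography}{AOV11}

\bibitem[Ahl24]{Ahl} E. Ahlqvist, Building data for stacky covers. \emph{Selecta Math. (N.S.)} 30, 2024.

\bibitem[AOV08]{AOV1} D. Abramovich, M. Olsson and A. Vistoli, Tame stacks in positive characteristic. \emph{Ann. Inst. Fourier} 58:1057--1091, 2008.

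\bibitem[AOV11]{AOV2} D. Abramovich, M. Olsson and A. Vistoli, Twisted stable maps to tame Artin stacks. \emph{J. Algebraic Geom.} 20:399--477, 2011.

\bibitem[BB22]{BB} I. Biswas and N. Borne, Tamely ramified torsors and parabolic bundles. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 23, 2022; arXiv:1706.06733.

\bibitem[Bor07]{Bor} N. Borne, Fibr\'es paraboliques et champ des racines. \emph{Int. Math. Res. Not.}, Art. ID rnm049, 2007.

\bibitem[BV15]{BV} N. Borne and A. Vistoli, The Nori fundamental gerbe of a fibered category. \emph{J. Algebraic Geom.} 24:311--353, 2015.

\bibitem[DG70]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}. Masson, Paris, 1970.

\bibitem[Far04]{Far} R. Farnsteiner, Varieties of tori and Cartan subalgebras of restricted Lie algebras. \emph{Trans. Amer. Math. Soc.} 356:4181--4236, 2004.

\bibitem[FG05]{FG} B. Fantechi and L. G\"ottsche, Local properties and Hilbert schemes of points. In \emph{Fundamental algebraic geometry}, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005.

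\bibitem[GP05]{GP} D. Glass and R. Pries, Hyperelliptic curves with prescribed $p$-torsion. \emph{Manuscripta Math.} 117:299--317, 2005.

\bibitem[Har87]{Har} D. Harbater, Galois coverings of the arithmetic line. In \emph{Number theory (New York, 1984--1985)}, Lecture Notes in Math. 1240, Springer, 1987.

\bibitem[HR19]{HR} J. Hall and D. Rydh, Coherent Tannaka duality and algebraicity of Hom-stacks. \emph{Algebra Number Theory} 13:1633--1675, 2019.

\bibitem[Jac62]{Jac} N. Jacobson, \emph{Lie algebras}. Interscience, New York, 1962.

\bibitem[Kol96]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}. Springer, Berlin, 1996.

\bibitem[Meh26]{Meh} S. Mehidi, A higher-dimensional valuative criterion for proper tame stacks via log geometry. arXiv:2612.43076.

\bibitem[Nor82]{Nori} M. V. Nori, The fundamental group-scheme. \emph{Proc. Indian Acad. Sci. Math. Sci.} 91:73--122, 1982.

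\bibitem[Ota17]{OtaA} S. Otabe, On a purely inseparable analogue of the Abhyankar conjecture for affine curves. arXiv:1705.05979.

\bibitem[Ota18]{OtaT} S. Otabe, The tame fundamental group schemes of curves in positive characteristic. arXiv:1802.01111.

\bibitem[Ota19]{OtaE} S. Otabe, An embedding problem for finite local torsors over twisted curves. arXiv:1903.00726.

\bibitem[OTZ22]{OTZ} S. Otabe, F. Tonini and L. Zhang, A generalized Abhyankar's conjecture for simple Lie algebras in characteristic $p>5$. \emph{Math. Ann.} 383, 2022.

\bibitem[Pop94]{Pop} F. Pop, $\frac12$ Riemann existence theorem with Galois action. In \emph{Algebra and number theory (Essen, 1992)}, de Gruyter, Berlin, 1994.

\bibitem[Wak24]{Wak} Y. Wakabayashi, Frobenius pull-back of parabolic bundles and dormant opers. arXiv:2408.12267.

\end{thebibliography}
\end{document}
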